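# Aggregation of Time Preferences by Supporting Hyperplanes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ma (2026) characterizes inequality-averse rules for aggregating discount factors by appealing to several representation theorems for choice under uncertainty. This paper proves all three of Ma's theorems, at full strength, from the separating hyperplane theorem in $\mathbb R^N$ and elementary analysis. The main simplification concerns the additive rule. A triangle inequality shows that the axioms leave no room for kinks in the indifference surfaces, and the utility function is then obtained by one integration. No additive representation theorem is used.

## 1. Introduction

People who discount the future at different rates place different values on the same long-lived policy. A decision maker (DM) who acts for them may care about the spread of these values as well as their mean, and the subjects of Jackson and Yariv (2014) do. Building on Chambers and Echenique (2018), Ma (2026) axiomatizes rules that express such a concern. How much decision theory do these characterizations need?

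Ma proves three theorems. Theorems 3.1 and 3.2 characterize a variational rule, applied to average and to total discounted utilities respectively. Their proofs use the theory of niveloids in Maccheroni, Marinacci and Rustichini (2006, Lemmas 25 and 26). Theorem 4.1 characterizes weighted sums of a strictly concave, differentiable function of the discounted utilities, and it is the hardest of the three. Ma takes the additive form from the proof of Theorem 2 of Grant, Polak and Strzalecki (2009). Differentiability then comes from two results of Rigotti, Shannon and Strzalecki (2008), and strict concavity from Darboux's theorem and the equality case of Jensen's inequality.

We prove the three theorems without any of these results. We work throughout with one object, the set of welfare weights that support the DM's preference at a profile of individual evaluations.

For the variational rule, a supporting weight is directly seen to attain the minimum in the representation. For the additive rule, we measure the kink in the DM's trade-off between an individual at level $a$ and another at level $b$. When a third individual is present, this measure obeys a triangle inequality. It is small on an open dense set and constant on the diagonal, and these facts force it to vanish. The supporting weights are therefore unique. They have the form $\mu_i r(f_i)$ up to scale, where $f_i$ is individual $i$'s evaluation, and the utility function is the integral of $r$. Additivity, a common utility function and differentiability are thus obtained together.

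*Related Literature.*—The passage from streams to profiles through a Vandermonde matrix is Ma's. Supporting weights are the subjective beliefs of Rigotti, Shannon and Strzalecki (2008), who follow Yaari (1969). Their constancy along the diagonal is Proposition 8 of the former paper, and we reprove it in one line. The conjugate formula for the cost function is standard (Föllmer and Schied, 2002; Maccheroni, Marinacci and Rustichini, 2006). Our proof of the variational theorems is a shortened form of that duality argument, and we claim no new idea for it.

Apart from the papers Ma uses, the closest precedent for Theorem 4.1 is Werner (2005), who derives expected utility from the sure-thing principle and risk aversion. That argument starts from the additive representation theorem of Debreu (1960), which ours avoids. Deriving separable utility from marginal rates of substitution goes back to Leontief (1947) and Sono (1961), who assume a smooth utility function. Our contribution is Lemma A.2, which deduces the necessary smoothness from the axioms. We have not seen its argument elsewhere, although the inscribed ball in its third step is a familiar device of convex geometry. In a similar spirit, Akita (2024) uses separation to shorten the proof of the representation theorem for betweenness preferences.

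Section 2 fixes notation. Sections 3 and 4 state the axioms and the theorems, which keep Ma's theorem numbers. Section 5 applies the method to Ma's two remaining characterizations, and Section 6 concludes. The proofs are in the Appendix.

## 2. The Setup

A stream is an element $x=(x_0,x_1,\ldots)$ of $\ell_\infty$, the space of bounded real sequences with the supremum norm. Write $z=(1,0,0,\ldots)$ and $\iota=(1,1,1,\ldots)$. The DM has a complete and transitive relation $\succeq$ on $\ell_\infty$, with strict part $\succ$ and symmetric part $\sim$.

There are $N$ individuals, with distinct discount factors $\delta_1,\ldots,\delta_N\in(0,1)$. Their total and average discounted utilities are collected in the vectors
$$\phi(x)=\Big(\sum_{t\ge0}\delta_i^tx_t\Big)_{i=1}^N,\qquad \phi_a(x)=\Big((1-\delta_i)\sum_{t\ge0}\delta_i^tx_t\Big)_{i=1}^N .$$

We call elements of $\mathbb R^N$ *profiles*. The unit vectors are $e_1,\ldots,e_N$, their sum is $\mathbf 1$, and $|\cdot|$ is the Euclidean norm. Note that $\phi(z)=\phi_a(\iota)=\mathbf 1$.

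Let $\Delta$ be the set of probability vectors in $\mathbb R^N$, and $\Delta_{++}$ the set of those with positive entries. A function $c:\Delta\to[0,\infty]$ is *grounded* if its infimum is $0$, and *nondegenerate* if it is finite at two or more points.

## 3. Axioms concerning Generations and the Variational Rule

The axioms in this paper are those of Ma (2026), restated in our notation.

**Axiom 3.1** (Monotonicity). (a) $\phi(x)\ge\phi(y)$ implies $x\succeq y$. (b) If moreover $\phi(x)\ne\phi(y)$, then $x\succ y$.

**Axiom 3.2** (Continuity). For every $x$, both $\{y:y\succeq x\}$ and $\{y:x\succeq y\}$ are closed.

**Axiom 3.3** (Convexity). (a) Whenever $x\sim y$ and $\alpha\in[0,1]$, we have $\alpha x+(1-\alpha)y\succeq x$. (b) This preference is strict for at least one such $x$, $y$ and $\alpha$.

**Axiom 3.4** (Common origin). For every $t\in\mathbb R$, $x\succeq y$ iff $x+t\iota\succeq y+t\iota$.

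**Axiom 3.5** (Origin of generation 0). For every $t\in\mathbb R$, $x\succeq y$ iff $x+tz\succeq y+tz$.

The choice between the last two axioms determines whether average or total utilities are aggregated.

**Theorem 3.1** (Ma, 2026). Statements (i) and (ii) are equivalent.

(i) Axioms 3.1(a), 3.2, 3.3 and 3.4 hold.

(ii) For some grounded, convex, lower semicontinuous and nondegenerate $c:\Delta\to[0,\infty]$, the relation $\succeq$ is represented by
$$x\mapsto\min_{\mu\in\Delta}\big(\mu\cdot\phi_a(x)+c(\mu)\big).$$

**Theorem 3.2** (Ma, 2026). Statements (i) and (ii) are equivalent.

(i) Axioms 3.1(a), 3.2, 3.3 and 3.5 hold.

(ii) For some grounded, convex, lower semicontinuous and nondegenerate $c:\Delta\to[0,\infty]$, the relation $\succeq$ is represented by
$$x\mapsto\min_{\mu\in\Delta}\big(\mu\cdot\phi(x)+c(\mu)\big).$$

## 4. Axioms concerning Individuals and the Additive Rule

The next axiom says that the welfare levels of individuals with nothing at stake do not affect a comparison. The one after it weakens Axiom 3.5.

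**Axiom 4.1** (Unconcerned individuals). Let $E\subseteq\{1,\ldots,N\}$. Suppose that $\phi(x)=\phi(x')$ and $\phi(y)=\phi(y')$ on $E$, while $\phi(x)=\phi(y)$ and $\phi(x')=\phi(y')$ off $E$. Then $x\succeq y$ iff $x'\succeq y'$.

**Axiom 4.2** (Preference-increasing directions). If $tz+\alpha x\succeq tz$ for some $t\in\mathbb R$ and $\alpha>0$, then for each $t'\in\mathbb R$ there is $\alpha'>0$ with $t'z+\alpha'x\succeq t'z$.

**Theorem 4.1** (Ma, 2026). Let $N\ge3$. Statements (i) and (ii) are equivalent.

(i) Axioms 3.1, 3.2, 3.3, 4.1 and 4.2 hold.

(ii) For some $\mu\in\Delta_{++}$ and some strictly increasing, strictly concave and differentiable $u:\mathbb R\to\mathbb R$, the relation $\succeq$ is represented by
$$x\mapsto\sum_{i=1}^N\mu_i\,u\big(\phi(x)_i\big).$$

## 5. Application

Ma's Corollary 3.1 and Proposition 4.1 characterize two special rules, using the theorems of Gilboa and Schmeidler (1989) and Strzalecki (2011) respectively. Our proofs construct $c$ and $u'$ explicitly, so both results follow in a few lines without those theorems.

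**Axiom 5.1** (Origin and scale). For all $a>0$ and $t\in\mathbb R$, $x\succeq y$ iff $ax+tz\succeq ay+tz$.

**Corollary 5.1.** Axioms 3.1(a), 3.2, 3.3 and 5.1 hold iff $\succeq$ is represented by $x\mapsto\min_{\mu\in\Sigma}\mu\cdot\phi(x)$ for some closed convex $\Sigma\subseteq\Delta$ with more than one element.

**Corollary 5.2.** Let $N\ge3$. Axioms 3.1, 3.2, 3.3, 3.5 and 4.1 hold iff $\succeq$ is represented by $x\mapsto-\sum_i\mu_i\exp(-\phi(x)_i/\sigma)$ for some $\mu\in\Delta_{++}$ and $\sigma\in(0,\infty)$.

## 6. Conclusion

Each of Ma's aggregation rules can be read from the hyperplanes that support the DM's preference. Under translation invariance, these hyperplanes attain the minimum in the variational rule. Under the axioms of Section 4, they are unique and integrate to the additive rule. The method depends on convexity, so it does not replace Debreu's theorem for preferences that are merely separable.

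## Appendix A. Proofs

We use the following textbook facts.

- If $A,B\subseteq\mathbb R^N$ are nonempty, convex and disjoint, some $p\neq0$ satisfies $p\cdot a\ge p\cdot b$ for all $a\in A$ and $b\in B$ (Rockafellar, 1970, Theorem 11.3).
- A convex function $\mathbb R\to\mathbb R$ is continuous and has a finite right derivative everywhere.
- A continuous function $\mathbb R\to\mathbb R$ with a nonnegative right derivative everywhere is nondecreasing.

### A.1. Profiles and supporting weights

Let $L=\phi_a$ for Theorem 3.1 and $L=\phi$ otherwise. The map $L$ is linear and continuous. On the streams that vanish from date $N$ onward, it is given by a nonsingular Vandermonde matrix, with rescaled rows in the case of $\phi_a$. Hence $L$ has a continuous linear right inverse.

Both sides of each equivalence imply Axiom 3.1(a), under which $Lx=Ly$ gives $x\sim y$. So $\succeq$ induces a complete and transitive relation on $\mathbb R^N$, which we also write $\succeq$. By means of $L$ and its right inverse, Axioms 3.1–3.3 are equivalent to the same statements about profiles. The other axioms of Sections 3 and 4 become:

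- **(T)** For every $t$, $f\succeq g$ iff $f+t\mathbf 1\succeq g+t\mathbf 1$. This is Axiom 3.4 if $L=\phi_a$, and Axiom 3.5 if $L=\phi$.
- **(S)** The ranking of two profiles does not depend on the values of coordinates at which they agree. This is Axiom 4.1.
- **(K)** The set $K(t)=\{g: t\mathbf 1+\alpha g\succeq t\mathbf 1\text{ for some }\alpha>0\}$ does not depend on $t$. This is Axiom 4.2.

From now on we work with profiles. Define the strict upper contour set and the set of *supporting weights* at $f$ by
$$B(f)=\{g:g\succ f\},\qquad P(f)=\{p\in\Delta: p\cdot g\ge p\cdot f\text{ for all }g\in B(f)\}.$$

**Lemma A.1.** Assume Axioms 3.1(a), 3.2 and 3.3(a), and suppose that
$$f+t\mathbf 1\succ f\quad\text{for all }f\text{ and all }t>0.\tag{A.1}$$

(a) For all $f,g$ there is a unique $s$ with $g+s\mathbf 1\sim f$. In particular, $f\sim I(f)\mathbf 1$ defines a function $I$ that represents $\succeq$.

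(b) The sets $\{g:g\succeq f\}$ and $B(f)$ are convex.

(c) If $p\in P(f)$ and $g\succeq f$, then $p\cdot g\ge p\cdot f$, strictly so if $g\succ f$.

(d) For $d\in\mathbb R^N$, the set $f+\mathbb Rd$ misses $B(f)$ iff $p\cdot d=0$ for some $p\in P(f)$. In particular, taking $d=0$, the set $P(f)$ is nonempty.

*Proof.* (a) The closed sets $\{s:g+s\mathbf 1\succeq f\}$ and $\{s:f\succeq g+s\mathbf 1\}$ cover $\mathbb R$ and are nonempty by monotonicity, so they meet. The remaining claims follow from (A.1).

(b) If $g\succeq h$, then $g-s\mathbf 1\sim h$ for some $s\ge0$. Hence, for $\alpha\in[0,1]$,
$$\alpha g+(1-\alpha)h\succeq\alpha(g-s\mathbf 1)+(1-\alpha)h\succeq h.$$

(c) If $g\succeq f$, then $g+t\mathbf 1\in B(f)$ for all $t>0$, and we let $t\to0$. If $g\succ f$, then $g-t\mathbf 1\in B(f)$ for some $t>0$, because $B(f)$ is open.

(d) The "if" part follows from (c). Conversely, separation gives $p\ne0$ with $p\cdot g\ge p\cdot(f+td)$ for all $g\in B(f)$ and $t\in\mathbb R$. This forces $p\cdot d=0$. Since $f+\mathbf 1+te_i\in B(f)$ for all $t\ge0$, it also forces $p_i\ge0$. Rescale $p$ to lie in $\Delta$. ∎

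### A.2. Proof of Theorems 3.1 and 3.2

**(i) ⇒ (ii).** Suppose that (A.1) fails, so that $f+t\mathbf 1\sim f$ for some $f$ and $t>0$. By (T), $f+nt\mathbf 1\sim f$ for every integer $n$. Every profile lies coordinatewise between two of these, so all profiles are indifferent. This contradicts Axiom 3.3(b). Thus Lemma A.1 applies, and (T) gives $I(f+t\mathbf 1)=I(f)+t$.

Define
$$c(\mu)=\sup_{g\in\mathbb R^N}\big(I(g)-\mu\cdot g\big).\tag{A.2}$$
As a supremum of affine functions, $c$ is convex and lower semicontinuous. Taking $g=0$ shows that $c\ge0$, and taking $g=f$ shows that $I(f)\le\mu\cdot f+c(\mu)$.

Now let $p\in P(f)$. For every $g$ we have $g+(I(f)-I(g))\mathbf 1\sim f$, so Lemma A.1(c) gives
$$I(g)-p\cdot g\le I(f)-p\cdot f.$$
That is, $c(p)=I(f)-p\cdot f$. Therefore $I(f)=\min_\mu(\mu\cdot f+c(\mu))$. The case $f=0$ shows that $c$ is grounded. If $c$ were finite at only one point, $I$ would be linear, contrary to Axiom 3.3(b).

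**(ii) ⇒ (i).** The function $U(f)=\min_\mu(\mu\cdot f+c(\mu))$ is finite, monotone, concave and 1-Lipschitz. It satisfies $U(0)=0$ and $U(f+t\mathbf 1)=U(f)+t$. This gives all the axioms except 3.3(b).

For that axiom, take $\mu\ne\nu$ of finite cost and put $g=t(\nu-\mu)$. For large $t$,
$$U(g)+U(-g)\le c(\mu)+c(\nu)-t|\nu-\mu|^2<0 .$$
The profiles $g-U(g)\mathbf 1$ and $-g-U(-g)\mathbf 1$ both have value $0$, while their midpoint has value $-\frac12(U(g)+U(-g))>0$. ∎

### A.3. Proof of Theorem 4.1

**(i) ⇒ (ii).** Axiom 3.1(b) gives (A.1), so Lemma A.1 applies. We begin with four observations.

*Supporting weights have positive entries.* Apply Lemma A.1(c) to $f+e_i\succ f$.

*The graph of $P$ is closed.* Let $f^n\to f$ and $p^n\to p$ with $p^n\in P(f^n)$. If $g\succ f$, then $g\succ f^n$ for large $n$. So $p^n\cdot g\ge p^n\cdot f^n$, and in the limit $p\cdot g\ge p\cdot f$.

*The set $P(t\mathbf 1)$ does not depend on $t$.* By Lemma A.1(c) it equals $\{p\in\Delta:p\cdot g\ge0\text{ for all }g\in K(t)\}$, and (K) applies.

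*For $i\ne j$, the set $\{p_i/p_j:p\in P(f)\}$ depends on $f$ only through $(f_i,f_j)$.* By Lemma A.1(d), it contains $\lambda$ iff no point of the line $f+\mathbb R(e_i-\lambda e_j)$ is strictly preferred to $f$. By (S), this condition does not involve the other coordinates.

Denote the last set by $R_{ij}(f_i,f_j)$. It is a nonempty compact subset of $(0,\infty)$, and its elements are the marginal rates of substitution between individuals $i$ and $j$.

**Lemma A.2.** Every $P(f)$ is a singleton.

*Proof.* Measure the size of a kink by
$$\kappa_{ij}(a,b)=\log\frac{\max R_{ij}(a,b)}{\min R_{ij}(a,b)},\qquad \kappa=\max_{i\ne j}\kappa_{ij}\ge0 .$$
A vector in $\Delta_{++}$ is determined by the ratios of its entries, so it suffices to show that $\kappa=0$.

*Step 1: $\kappa(a,b)=\kappa(b,a)$ and $\kappa(a,b)\le\kappa(a,t)+\kappa(t,b)$.* Symmetry holds because $\kappa_{ij}(a,b)=\kappa_{ji}(b,a)$. Given $i\ne j$, use $N\ge3$ to choose a third index $k$, and take a profile $f$ with $(f_i,f_k,f_j)=(a,t,b)$. Since $p_i/p_j=(p_i/p_k)(p_k/p_j)$ for each $p\in P(f)$, we get $\kappa_{ij}(a,b)\le\kappa_{ik}(a,t)+\kappa_{kj}(t,b)$.

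*Step 2: for $\varepsilon>0$, the set $\{\kappa_{ij}<\varepsilon\}$ is open in $\mathbb R^2$.* We have $\kappa_{ij}(a,b)\ge\varepsilon$ iff some $p,q\in P(ae_i+be_j)$ satisfy $p_iq_j\ge \exp(\varepsilon)\,p_jq_i$. This condition passes to limits in $(a,b)$, because $\Delta$ is compact and the graph of $P$ is closed.

*Step 3: this set is dense.* Fix $f$ and $\eta>0$, and put $g=f+\eta\mathbf 1\in B(f)$. Let $h$ be a point of the closed set $\mathbb R^N\setminus B(f)$ nearest to $g$. Then $h\neq g$ and $|h-f|\le2|g-f|=2\eta\sqrt N$. The open ball with center $g$ and radius $|g-h|$ lies in $B(f)$. It therefore lies in $B(h)$, since $f\succeq h$.

For $p\in P(h)$, taking the infimum over this ball gives
$$p\cdot g-|p|\,|g-h|\ge p\cdot h.$$
This is equality in the Cauchy–Schwarz inequality, so $p$ is proportional to $g-h$. Hence $P(h)$ is a singleton and $\kappa_{ij}(h_i,h_j)=0$. As $f$ and $\eta$ were arbitrary, density follows.

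*Step 4: $\kappa=0$.* The set $G_\varepsilon=\{\kappa<\varepsilon\}$ is a finite intersection of open dense sets, so it is open and dense. Any $(a,b)\in G_\varepsilon$ satisfies $\kappa(a,a)\le2\kappa(a,b)<2\varepsilon$ by Step 1. But $\kappa(t,t)$ does not depend on $t$, because $P(t\mathbf 1)$ does not. Hence $\kappa(t,t)=0$ for all $t$.

Now fix any $(a,b)$ and $\varepsilon>0$. The open set $G_\varepsilon$ contains $(a,a)$ and $(b,b)$. By density, we can choose $(a',b')\in G_\varepsilon$ so near $(a,b)$ that $(a,a')$ and $(b',b)$ also lie in $G_\varepsilon$. Then
$$\kappa(a,b)\le\kappa(a,a')+\kappa(a',b')+\kappa(b',b)<3\varepsilon .$$
Letting $\varepsilon\to0$ proves the lemma. ∎

Write $P(f)=\{p(f)\}$, and regard $R_{ij}(a,b)$ as a number. The map $p$ is continuous, since its graph is closed and $\Delta$ is compact. Let $\mu\in\Delta_{++}$ be the common value of $p(t\mathbf 1)$.

**Lemma A.3.** There is a continuous $r:\mathbb R\to(0,\infty)$ with $r(0)=1$ such that $p(f)$ is proportional to $(\mu_ir(f_i))_{i=1}^N$ for every $f$.

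*Proof.* Put $m_{ij}=(\mu_j/\mu_i)R_{ij}$. For distinct $i,j,k$,
$$m_{ij}(t,t)=1,\qquad m_{ij}(a,b)=m_{ik}(a,t)\,m_{kj}(t,b).$$
Taking $t=b$ gives $m_{ij}=m_{ik}$, and taking $t=a$ gives $m_{ij}=m_{kj}$. So either index can be replaced by an unused one. Since $N\ge3$, such replacements connect all ordered pairs, and all the $m_{ij}$ equal one continuous function $m$. Set $r(a)=m(a,0)$. Then $r(a)=m(a,b)r(b)$, which says that
$$\frac{p_i(f)}{p_j(f)}=\frac{\mu_ir(f_i)}{\mu_jr(f_j)}$$
for every $f$. ∎

Define
$$u(t)=\int_0^tr(s)\,ds,\qquad V(f)=\sum_i\mu_iu(f_i).$$
The function $u$ is strictly increasing and continuously differentiable, and $\nabla V(f)$ is a positive multiple of $p(f)$. By Lemma A.1(c),
$$g\succeq f\ \Longrightarrow\ \nabla V(f)\cdot(g-f)\ge0.\tag{A.3}$$

*The function $V$ represents $\succeq$.* Let $f\sim g$. For $t\in\mathbb R$, Lemma A.1(a) defines $s(t)$ by
$$h(t):=(1-t)f+tg+s(t)\mathbf 1\sim f.$$
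Then $h(0)=f$ and $h(1)=g$. The epigraph of $s$ is $\{(t,v):(1-t)f+tg+v\mathbf 1\succeq f\}$, which is convex by Lemma A.1(b). So $h$ is continuous and has a right derivative $h'_+$ everywhere.

Since $h(t')\sim h(t)$ for all $t'>t$, (A.3) gives $\nabla V(h(t))\cdot h'_+(t)\ge0$. Thus $V\circ h$ is nondecreasing, and $V(f)\le V(g)$. By symmetry, $V(f)=V(g)$. In particular, $V(f)=V(I(f)\mathbf 1)=u(I(f))$ for every $f$, so $V$ represents $\succeq$.

*The function $u$ is strictly concave.* Let $a<b$, $f=(a,b,\ldots,b)$ and $\theta=\mu\cdot f$. Since $\mu\in P(\theta\mathbf 1)$, Lemma A.1(c) excludes $f\succ\theta\mathbf 1$. So (A.3) gives
$$0\le\nabla V(f)\cdot(\theta\mathbf 1-f)=\mu_1(1-\mu_1)(b-a)\big(r(a)-r(b)\big).$$
Hence $r$ is nonincreasing. Next, for $d=\mu_2e_1-\mu_1e_2$ and $\alpha>0$,
$$V(t\mathbf 1+\alpha d)-V(t\mathbf 1)=\mu_1\mu_2\int_0^\alpha\big(r(t+\mu_2s)-r(t-\mu_1s)\big)\,ds .$$
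The integrand is continuous and nonpositive. So $d\in K(t)$ iff $r$ is constant on a neighborhood of $t$. By (K), this happens for every $t$ or for none. In the first case $r$ is constant and $V$ is linear, contrary to Axiom 3.3(b). Therefore $r=u'$ is strictly decreasing.

**(ii) ⇒ (i).** The function $V(f)=\sum_i\mu_iu(f_i)$ is continuous, strictly increasing, strictly concave and additive across coordinates. This gives Axioms 3.1, 3.2, 3.3(a) and (S). A nonconstant profile is indifferent to a constant one by Lemma A.1(a), and their midpoint is strictly better. This gives Axiom 3.3(b).

Finally, for $g\ne0$, the function $\alpha\mapsto V(t\mathbf 1+\alpha g)-V(t\mathbf 1)$ is strictly concave and vanishes at $0$. It is therefore nonnegative at some $\alpha>0$ iff its derivative at $0$, namely $u'(t)\,\mu\cdot g$, is positive. We have $u'(t)>0$ because $u$ is concave and strictly increasing. So $K(t)=\{0\}\cup\{g:\mu\cdot g>0\}$ for every $t$, which proves (K). ∎

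### A.4. Proof of Corollary 5.1

Axiom 5.1 implies (T), so Section A.2 applies. It also gives $I(af)=aI(f)$ for $a>0$. Hence the supremum in (A.2) is $0$ or $\infty$, and we take $\Sigma=\{\mu:c(\mu)=0\}$.

Conversely, apply Theorem 3.2 with $c=0$ on $\Sigma$ and $c=\infty$ elsewhere. The minimum is positively homogeneous, so Axiom 5.1 also holds. ∎

### A.5. Proof of Corollary 5.2

Property (T) implies (K), so Section A.3 applies. It also gives $p(f+t\mathbf 1)=p(f)$. Taking $f=ae_1$ in Lemma A.3, we get $r(a+t)=r(a)r(t)$. Thus $\log r$ is additive, continuous and strictly decreasing, so $r(t)=\exp(-t/\sigma)$ for some $\sigma\in(0,\infty)$. Hence $u(t)=\sigma-\sigma\exp(-t/\sigma)$, as required.

Conversely, Theorem 4.1 gives every axiom except 3.5. That axiom holds because adding $t\mathbf 1$ to a profile multiplies the representing function by $\exp(-t/\sigma)$. ∎
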